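\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\UU}{\mathbb U}
\newcommand{\uu}{\mathfrak u}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sS}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Vector group structures on singular del Pezzo quintics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify faithful actions of vector groups with a dense orbit on quintic del Pezzo varieties over a field of characteristic zero, with no restriction on the singularities. For varieties that are not cones, we list all such actions up to equivalence. Over an algebraically closed field fifteen varieties occur: fourteen carry at most eight actions, and the last is a threefold with a one-parameter family of them. Actions on cones are described by extensions of finite local algebras. For smooth quintics of dimension at least four, we settle existence and uniqueness in every characteristic.
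\end{abstract}
\maketitle

\section*{Introduction}

A \emph{vector group structure} on an $n$-dimensional variety is a faithful action of $\mathbb G_a^n$ with a dense orbit. The systematic study of these actions goes back to Hassett and Tschinkel \cite{HT99}, and it is motivated in part by Manin's conjecture \cite{CLT02}. A variety can carry many inequivalent structures. On $\PP^n$ they correspond to local algebras of length $n+1$, so there are infinitely many for $n\geq6$, and one-parameter families exist already on certain surfaces \cite{Pe25}. We refer to \cite{AZ22} for a survey.

Smooth complex del Pezzo varieties of degree five were treated in \cite{FH14,FH20,FM19}. Dubouloz, Kishimoto and Montero \cite{DKM} then considered an arbitrary field $k$ of characteristic zero. They proved that a smooth quintic of dimension $n\geq4$ has exactly one vector group structure up to equivalence, provided that it has a rational point when $n=6$. They also settled the case of terminal threefolds and, building on \cite{DL10}, that of canonical surfaces. The classification for all singular quintics is raised as a problem in \cite[\S4]{DKM}, and it is the subject of this article.

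By a \emph{quintic del Pezzo variety} we mean a geometrically integral projective $k$-variety $X$ of dimension $n\geq2$ such that $X_{\bar k}$ embeds in $\PP^{n+3}$ as a nondegenerate arithmetically Gorenstein subvariety of degree $5$. In characteristic zero these are the del Pezzo varieties of degree $5$ of Fujita \cite{Fu90}. They include all varieties with canonical Gorenstein singularities that have an ample invertible sheaf $\mathcal L$ of degree $5$ with $\omega^\vee\cong\mathcal L^{\otimes(n-1)}$, as well as cones and non-normal varieties.

If $X$ is not a cone, then $n\leq6$. If moreover $n\leq5$ or $X(k)\ne\emptyset$, then $X$ is cut out in $\mathrm G(2,5)$ by an essentially unique space $L$ of alternating forms. Let $\Sigma\subset\PP(L)$ be the scheme of forms of rank $2$, and put $R=H^0(\Sigma,\mathcal O_\Sigma)$. For $n\geq3$, this is a finite $k$-algebra which vanishes exactly when $X$ is smooth. We write $k[\varepsilon]$ for the dual numbers and $q$ for the cardinality of $k^*/(k^*)^2$.

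\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic zero and let $X$ be a quintic del Pezzo $k$-variety of dimension $n$ which is not a cone.

1) If $n\geq3$, then $X$ admits a vector group structure except in exactly two cases: $n=6$ and $X(k)=\emptyset$; or $n=3$ and $X_{\bar k}$ is smooth outside at most two nodes. The varieties that admit one are classified by the pairs $(n,R)$ below, all of which occur.
\[
\begin{array}{c|l|l}
n&R&\text{number of equivalence classes of structures}\\ \hline
4,5,6&0&1\\
4,5&k&2\\
4&\text{a quadratic field extension}&2\\
4&k\times k&3\\
4&k[\varepsilon]&7+q\\ \hline
3&\text{a cubic \'etale algebra}&1\\
3&k\times k[\varepsilon]\ \text{ or }\ k[\varepsilon]&2\\
3&k[s,t]/(s,t)^2&4\\
3&k[s]/(s^3)&\text{one for each point of $\PP^1(k)$, and $3+q$ others}
\end{array}
\]

2) For $n=2$, exactly three surfaces admit a vector group structure: one with an $A_3$-singularity, one with an $A_4$-singularity, and a non-normal projection of the scroll $S(1,4)$. They have one, two and two classes of structures, respectively.
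\end{thm}

The assertions on smooth varieties, nodal threefolds and normal surfaces are those of \cite{DKM,DL10}. We use the last two and reprove the first. Note that uniqueness fails already for the Schubert divisor of $\mathrm G(2,5)$, which is the case $(n,R)=(5,k)$.

To treat cones, we use the \emph{local algebra} of a structure, that is, the subalgebra of $\End(H^0(X,\mathcal O(1))^\vee)$ generated by the group.

\begin{thm}\label{thm:cones}
Let $k$ have characteristic zero and let $X$ be a quintic del Pezzo variety with a $k$-point. Assume that $X$ is a cone, with vertex of dimension $m-1\geq0$, over a variety $X_0$ which is not a cone. Then $X$ admits a vector group structure if and only if $\dim X_0\geq2$ and $X_0$ admits one.

In this case, classes of structures on $X$ correspond bijectively to isomorphism classes of the following data: a structure on $X_0$, with local algebra $A_0$, and a surjection $A\to A_0$ of finite local $k$-algebras with $m$-dimensional kernel. There are always at least two classes, and there are infinitely many if $m\geq6$.
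\end{thm}

For cones we thus obtain a correspondence rather than a list, and we do not decide for which cones with $m\leq5$ the number of classes is finite. The two theorems do show that the cases of uniqueness found in \cite{DKM} are the only ones.

\begin{cor}
In characteristic zero, a quintic del Pezzo variety has exactly one class of vector group structures if and only if it is smooth of dimension at least $4$ with a rational point, or a trinodal threefold, or the surface with an $A_3$-singularity of Theorem \ref{thm:main}.
\end{cor}

Our method also removes the assumption on the characteristic from \cite[Theorem 1]{DKM}.

\begin{thm}\label{thm:charp}
Let $k$ be any field and let $X$ be a quintic del Pezzo $k$-variety of dimension $n\geq4$ which is not a cone, with $X(k)\neq\emptyset$ if $n=6$. Then $X$ admits a vector group structure. If $X$ is smooth, then it is determined up to isomorphism by $n$, and its structure is unique up to equivalence.
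\end{thm}

In place of the Sarkisov links of \cite{DKM}, we regard the five-dimensional space underlying $\mathrm G(2,5)$ as a module over the commutative algebra generated by the group. If this module needs two generators, the structure is encoded by a nilpotent product on a tangent space, in the spirit of Devyatov's work on flag varieties \cite{De15}. If it is cyclic, the structure comes from a local algebra of length five. Over algebraically closed fields the varieties themselves have been classified in \cite{Fu90,Re94,BP,KP23}. We derive the normal forms over $k$ that we need in dimension at least three.

Section 1 contains preliminaries, and Section 2 gives normal forms for linear sections of $\mathrm G(2,5)$. Section 3 proves Theorem \ref{thm:main} for $n\geq4$, as well as Theorem \ref{thm:charp}. Threefolds and surfaces are treated in Section 4, and cones in Section 5.

\section{Preliminaries}

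\subsection{Notation and conventions}
The field $k$ has characteristic zero in Lemma \ref{lem:count}, in \S\ref{ss:three}, \S\ref{ss:first} and \S\ref{ss:second}, and in Sections 4 and 5. Elsewhere it is arbitrary.

We write $\PP(W)$ for the space of lines in $W$. Let $V$ be a $k$-vector space with basis $e_1,\dots,e_5$ and dual basis $\ell_1,\dots,\ell_5$. The Grassmannian $G=\mathrm G(2,V)\subset\PP(\Lambda^2V)$ has Pl\"ucker coordinates $w_{ij}=\ell_i\wedge\ell_j$. For $L\subset\Lambda^2V^\vee$ we put
\[
X_L=G\cap\PP(L^\perp),\qquad \Sigma=\Sigma_L=\PP(L)\cap\mathrm G(2,V^\vee).
\]
Since $G$ is arithmetically Gorenstein, $X_L$ is a quintic del Pezzo variety as soon as it is geometrically irreducible and generically smooth of dimension $6-\dim L\geq2$.

\subsection{Pfaffian presentations}
Let $X$ be a quintic del Pezzo variety. An Artinian reduction of the coordinate ring of $X_{\bar k}$ has Hilbert function $(1,3,1)$. Hence $\omega\cong\mathcal O(1-n)$, and the minimal resolution over the polynomial ring $S$ is self-dual and ends with $S(-5)$. The generators of the ideal have degree at least $2$ and their relations have degree at least $3$. The resolution is therefore
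\begin{equation}\label{eq:res}
0\to S(-5)\to S(-3)^{5}\to S(-2)^{5}\to S.
\end{equation}

\begin{lem}\label{lem:pol}
The sheaf $\mathcal O(1)$ does not depend on the embedding. It is defined over $k$ if $X(k)\ne\emptyset$ or if $n\not\equiv1\pmod5$.
\end{lem}

\begin{proof}
Two such sheaves differ by a torsion invertible sheaf $\mathcal M$. Let $X_2\subset\dots\subset X_n=X_{\bar k}$ be general linear sections; they are integral and arithmetically Gorenstein. On $X_2$ we have $\chi(\mathcal M)=\chi(\mathcal O)=1$ and $H^2(\mathcal M)=H^0(\mathcal M^\vee(-1))^\vee=0$. So $\mathcal M|_{X_2}$ has a nonzero section and is trivial.

If $\mathcal M$ is trivial on $X_{i-1}$, then the maps $H^1(X_i,\mathcal M(j-1))\to H^1(X_i,\mathcal M(j))$ are onto for all $j$. These groups vanish for $j\ll0$, hence for all $j$. The trivializing section thus lifts to $X_i$, and by induction $\mathcal M$ is trivial.

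Since $H^1(X,\mathcal O_X)=0$, the Picard scheme is \'etale, and $\mathcal O(1)$ defines a $k$-point of it. Its obstruction $\beta\in\mathrm{Br}(k)$ vanishes if $X(k)\neq\emptyset$. The linear forms, the quadrics and the linear syzygies in \eqref{eq:res} give Severi--Brauer varieties of dimensions $n+3$, $4$, $4$ and classes $\beta$, $2\beta$, $3\beta$. Hence $(n+4)\beta=10\beta=15\beta=0$.
\end{proof}

\begin{lem}\label{lem:pf}
If $\mathcal O(1)$ is defined over $k$ and $X$ is not a cone, then $X\cong X_L$ with $\dim L=6-n$. Every isomorphism between two such varieties $X_L$ and $X_{L'}$ is induced by a unique element of $\PGL(V)$.
\end{lem}

\begin{proof}
By \eqref{eq:res} and the Buchsbaum--Eisenbud theorem \cite{BE77}, the ideal $I$ of $X$ is generated by the Pfaffians of an alternating $5\times5$ matrix of linear forms. This matrix is a linear map $k^{n+4}\to\Lambda^2V$, which is injective because $X$ is not a cone. Thus $X\cong X_L$.

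The Pl\"ucker quadrics $w\mapsto v\wedge\mathrm{Pf}(w)$ identify $V$ with $I_2$. At a smooth point $E\subset V$ of $X$, their differentials span a space of dimension $3$ and vanish for $v\in E$. So $E$ is the space of quadrics in $I_2$ that are singular at this point. By Lemma \ref{lem:pol}, the embedding $X\to\mathrm G(2,I_2)$ is therefore intrinsic, which gives the second assertion.
\end{proof}

\subsection{Vector group structures}
Faithfulness is understood scheme-theoretically. Two structures are \emph{equivalent} if the corresponding subgroups $\UU\cong\mathbb G_a^n$ of $\Aut(X)$ are conjugate under a $k$-automorphism of $X$. The open orbit of a structure is a $\UU$-torsor, so it contains a $k$-point.

If $X$ is a quintic del Pezzo variety, then $\UU$ acts on the ambient $\PP^{n+3}$ by Lemma \ref{lem:pol} and the seesaw theorem. If $X=X_L$, it also acts on $\PP(I_2)=\PP(V)$. These projective representations fix a full flag, so they lift uniquely to unipotent linear representations.

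In characteristic zero a structure is determined by its Lie algebra $\uu$. We will use the following count several times.

\begin{lem}\label{lem:count}
Let $\mathbb B=\mathbb T\ltimes\mathbb B_u$ act faithfully on an $n$-dimensional variety, where $\mathbb T$ is a split torus and $\mathbb B_u$ is unipotent. Assume that:
\begin{enumerate}
\item $\mathrm{Lie}\,\mathbb B_u=kD\oplus\nn$, where both summands are $\mathbb T$-stable and $\nn$ is an abelian ideal;
\item there is a rational function $x$ with $D(x)=1$ and $\nn(x)=0$;
\item the centralizer $\cc$ of $D$ in $\nn$ has a basis of $n-1$ generically independent vector fields.
\end{enumerate}
Then the $\mathbb B(k)$-conjugacy classes of vector group structures contained in $\mathbb B$ correspond bijectively to the $\mathbb T(k)$-orbits in
\[
M=\Hom\bigl(kD,\ \nn/(\cc+[D,\nn])\bigr).
\]
\end{lem}

\begin{proof}
The Lie algebra $\uu$ of a structure does not annihilate $x$, so it contains $D+\theta$ for some $\theta\in\nn$. The space $\uu\cap\nn$ has dimension $n-1$ and commutes with $D$. Hence $\uu$ equals $\uu_\theta=k(D+\theta)\oplus\cc$. Conversely, each $\uu_\theta$ defines a structure. We have $\mathbb B(k)=\mathbb T(k)\exp(\nn)\exp(\uu_\theta)$, and conjugation by $\exp(\mu)$ with $\mu\in\nn$ replaces $\theta$ by $\theta+[\mu,D]$. The lemma follows.
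\end{proof}

\section{Linear sections of $\mathrm G(2,5)$ and their normal forms}

\subsection{Singular loci}
The scheme $\Sigma$ is also used for terminal quintics in \cite[\S7]{KP23}.

\begin{lem}\label{lem:sing}
Let $k=\bar k$ and let $X=X_L$ be a quintic del Pezzo variety of dimension $n=6-\dim L\geq3$.
\begin{enumerate}
\item The scheme $\Sigma$ contains no line. If $n=3$, the forms in $L$ have no common nonzero kernel vector.
\item The singular locus of $X$ is the disjoint union, over $\sigma\in\Sigma$, of the linear spaces $X\cap\mathrm G(2,\ker\sigma)$, which have dimension $n-3+\dim T_\sigma\Sigma$. All singular points have embedding dimension $n+1$. In particular, $X$ is not a cone.
\end{enumerate}
\end{lem}

\begin{proof}
A line in $\Sigma$ consists of forms that vanish on a common hyperplane $V_4\subset V$. Then $X\cap\mathrm G(2,V_4)$ has dimension at least $n$, so it equals $X$. This is impossible, because $X$ spans a $\PP^{n+3}$. A common kernel vector $v$ gives a three-dimensional linear space $\PP(v\wedge V)\subset X$. This proves (1).

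At $E\in X$, the kernel of the conormal map $L\to\Hom(E,V/E)^\vee$ consists of the forms whose kernel contains $E$. These forms have rank at most $2$, so by (1) they form a space of dimension at most one. For $\sigma\in\Sigma$, the kernel of the restriction $L\to\Lambda^2(\ker\sigma)^\vee$ is the affine tangent space of $\Sigma$ at $\sigma$. Since $\mathrm G(2,\ker\sigma)$ is a plane, (2) follows.
\end{proof}

\subsection{Sections of dimension at least four}
Put $E=\sS{e_1,e_2}$, $F=\sS{e_3,e_4,e_5}$ and $e=e_1\wedge e_2$. For $t\in\Hom(E,F)$, put $t_i=t(e_i)$ and identify $t$ with $t_1\wedge e_2+e_1\wedge t_2$. Then
\[
\Lambda^2V=ke\oplus\Hom(E,F)\oplus\Lambda^2F,
\]
and the graph of $t$ has Pl\"ucker vector $e+t+t_1\wedge t_2$. For a subspace $T\subset\Hom(E,F)$, let
\[
W_T=ke\oplus T\oplus\Lambda^2F,\qquad X(T)=G\cap\PP(W_T).
\]
We identify $W_T^\perp$ with the annihilator $T^\perp\subset E\otimes F^\vee$. The group $1+T\subset\GL(V)$ preserves $X(T)$ and acts simply transitively on its open subset $\{w_{12}\neq0\}$. We call this the \emph{standard} action. For smooth sections it is the action of \cite[\S3.1]{DKM}; see also \cite{FH20}.

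We write $t=(a,b\,|\,c,d\,|\,x,y)$ when $t_1=ae_3+ce_4+xe_5$ and $t_2=be_3+de_4+ye_5$. Consider the following subspaces $T$:
\[
\begin{array}{c|ccc}
&n=6&n=5&n=4\\ \hline
R=0&(a,b\,|\,c,d\,|\,x,y)&(a,b\,|\,b,c\,|\,x,y)&(a,b\,|\,b,c\,|\,c,d)\\
R=k&&(a,b\,|\,c,d\,|\,x,0)&(a,b\,|\,b,c\,|\,x,0).
\end{array}
\]
We add to this list a subspace $T_K$ for every two-dimensional $k$-algebra $K$. Choose a linear form $\tau\colon K\to k$ such that the pairing $\tau(vv')$ is nondegenerate. Identify $E$ with $K$ and $F$ with $k\oplus K$. Then $T_K\cong K\oplus K$ consists of the maps
\[
(\xi,\eta)\colon v\longmapsto(\tau(\xi v),\eta v).
\]
Over $\bar k$, the space $T_K$ becomes $(a,b\,|\,x,0\,|\,0,y)$ or $(a,b\,|\,x,y\,|\,y,0)$.

\begin{prop}\label{prop:nf4}
Let $\dim L=6-n\leq2$ and assume that $\Sigma$ is finite. Then the $\GL(V)$-orbit of $L$ is determined by $n$ and $R$, and it contains $T^\perp$ for one of the subspaces $T$ above. The subspace $T_K$ has $R=K$. All these varieties $X(T)$ are quintic del Pezzo varieties, on which the standard action is a vector group structure.
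\end{prop}

\begin{proof}
By Scharlau's theorem \cite{Sc76}, valid over any field, a space with two alternating forms is an orthogonal sum of blocks, each of which is the direct sum of two common isotropic subspaces whose dimensions differ by at most one. We may therefore assume that $E$ and $F$ are isotropic for $L$. Then $L$ is a space of $2\times3$ matrices, and $\Sigma$ is defined by their minors.

A single nonzero matrix is classified by its rank. By Kronecker's classification, a pencil whose general member has rank $2$ is equivalent to one of
\[
\begin{pmatrix}r&s&0\\0&r&s\end{pmatrix},\qquad
\begin{pmatrix}r&s&0\\0&0&r\end{pmatrix},\qquad
\bigl(\,r\,\mathrm{Id}+sC\ \ 0\,\bigr),
\]
where $C$ is a non-scalar $2\times2$ matrix. The algebra $R$ is $0$, $k$ and $k[C]$ respectively. The last pencil is determined by $k[C]$, because $k^2$ is a free $k[C]$-module.

The values of $R$ in the table are read off from the minors of $T^\perp$. For $K=k[c]$, the form $\tau$ identifies $T_K^\perp$ with the kernel $K\cdot(1\otimes c-c\otimes1)$ of the multiplication $K\otimes K\to K$. On this kernel the determinant is a nonzero multiple of the norm of $K$, so $\Sigma\cong\Spec K$.

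In each case the minors of $T$ have no common factor, so the rank one locus of $\PP(T)$ has dimension $n-3$. The set $X(T)\cap\{w_{12}=0\}$ is the union of the plane $\PP(\Lambda^2F)$ and of an $\mathbb A^2$-fibration over this locus, so it has dimension $n-1$. Every component of $X(T)$ has dimension at least $n$. Hence the open subset $\{w_{12}\neq0\}\cong\mathbb A^n$ is dense.
\end{proof}

\subsection{Threefolds}\label{ss:three}
Let $P=\sS{w_{13},\,w_{14}+w_{23}}$. Define $Y_i=X_L$ with $L=P+k\omega$, where $\omega$ is given in the following table. The third column lists the Pfaffians of $rw_{13}+s(w_{14}+w_{23})+t\omega$.
\[
\begin{array}{c|l|l|l|l}
&\omega&\text{ideal of }\Sigma&R&H\\ \hline
Y_1&w_{25}&s^2,\ st,\ rt&k\times k[\varepsilon]&\sS{1,x,y,z,x^2,xz,yz}\\
Y_2&w_{25}+w_{34}&s^2,\ st,\ rt,\ t^2&k[\varepsilon]&\sS{1,x,y,z,x^2,xz,yz-x^3}\\
Y_3&w_{15}+w_{24}&s^2-rt,\ st,\ t^2&k[s]/(s^3)&\sS{1,x,y,z,x^2,xy,y^2-xz}\\
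Y_4&w_{15}-w_{34}&s^2,\ st,\ t^2&k[s,t]/(s,t)^2&\sS{1,x,x^2,x^3,y,xy-z,xz}
\end{array}
\]
The open subset $\{w_{12}\neq0\}$ of $Y_i$ is an affine space with coordinates $x,y,z$. It consists of the planes spanned by $(1,0,x,y,z_1)$ and $(0,1,0,x,z_2)$, where $(z_1,z_2)$ equals $(0,z)$, $(x^2,z)$, $(z,y)$ and $(xy-z,x^2)$ respectively. The space $H$ is spanned by the restrictions of the Pl\"ucker coordinates to this chart.

The set $X_P\cap\{w_{12}=0\}$ lies in $\{w_{13}=w_{14}=w_{23}=0\}$. There it is the union of the irreducible threefolds
\[
\{w_{15}=w_{25}w_{34}-w_{24}w_{35}=0\}\quad\text{and}\quad\{w_{24}=w_{34}=0\}.
\]
None of the four forms $\omega$ vanishes identically on either of them. So the chart is dense in $Y_i$, and $Y_i$ is a quintic del Pezzo threefold.

\begin{prop}\label{prop:nf3}
Let $X=X_L$ be a quintic del Pezzo threefold. If $\Sigma$ is \'etale over $k$, possibly empty, then $X$ has terminal singularities and its singular locus is isomorphic to $\Sigma$. Otherwise $X$ has non-isolated singularities and is isomorphic to exactly one of $Y_1,\dots,Y_4$.
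\end{prop}

\begin{proof}
Suppose that $\Sigma$ is \'etale. By Lemma \ref{lem:sing}, the singularities are isolated hypersurface singularities in Galois-equivariant bijection with $\Sigma(\bar k)$. A general hyperplane section through one of them is a normal Gorenstein del Pezzo surface. It has embedding dimension at most $3$ everywhere, so it is not a cone, and by \cite{HW81} it has only Du Val singularities. Thus $X$ has isolated compound Du Val singularities, which are terminal \cite{Re83}.

Suppose next that $\Sigma$ has a $k$-point with nonzero tangent space. Then $\PP(L)$ contains a tangent line of $\mathrm G(2,V^\vee)$, which is not contained in $\mathrm G(2,V^\vee)$ by Lemma \ref{lem:sing}. In a suitable basis this line is $\PP(P)$. Write
\[
L=P+k(\ell\wedge\ell_5+\omega'),
\]
where $\ell$ and $\omega'$ involve only $\ell_1,\dots,\ell_4$. By Lemma \ref{lem:sing}, $\ell\neq0$.

The pencil $P$ is preserved when one matrix of $\GL_2$ is applied to both $(\ell_1,\ell_3)$ and $(\ell_2,\ell_4)$. It is also preserved when elements of $\sS{\ell_1,\ell_3}$ are added to $\ell_2$ and $\ell_4$. We may thus assume that $\ell=\ell_2$ or $\ell=\ell_1$. By changing $\ell_5$ we can rescale $\omega'$ and reduce it modulo $P+\ell\wedge\sS{\ell_1,\dots,\ell_4}$.

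If $\ell=\ell_2$, this gives $\omega'=0$ or $\omega'=w_{34}$, that is, $Y_1$ or $Y_2$. If $\ell=\ell_1$, it gives $\omega'=(c\ell_2+c'\ell_3)\wedge\ell_4$. Here $\omega'\ne0$, since otherwise $\Sigma$ would contain the line $\PP\sS{w_{13},w_{15}}$. For $c\neq0$ we replace $\ell_2$ by $\ell_2+(c'/c)\ell_3$ and obtain $Y_3$. For $c=0$ we obtain $Y_4$.

Finally, whenever $\Sigma$ is not \'etale, this argument applies over $\bar k$. It shows that $\Sigma_{\bar k}$ has exactly one point with nonzero tangent space. That point is rational, so the argument applies over $k$. The singularities are non-isolated by Lemma \ref{lem:sing}, and the $Y_i$ are distinguished by $R$.
\end{proof}

\section{Vector group structures in dimension at least four}

\subsection{The two kinds of structures}\label{ss:kinds}
Let $X$ be a quintic del Pezzo variety of dimension $n\geq4$ which is not a cone. For $n=6$ we assume $X(k)\neq\emptyset$, which is necessary for a structure to exist. By Lemmas \ref{lem:pol}, \ref{lem:pf} and \ref{lem:sing} and Proposition \ref{prop:nf4}, $X$ is one of the varieties $X(T)$. So it is determined by $(n,R)$ and admits a vector group structure. It remains to find all of them.

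Let $\UU\subset\GL(V)$ be a structure, with Lie algebra $\uu$, and let $E\subset V$ be a $k$-point of its open orbit. By Lemma \ref{lem:pf}, classifying structures amounts to classifying the triples $(V,\UU,E)$ up to isomorphism.

The linear span $B$ of $\UU$ in $\End(V)$ is a commutative local algebra, whose maximal ideal $\mm$ contains $\uu$. We have $BE=V$, since $X$ lies in no $\mathrm G(2,V_4)$. Hence $V/\mm V$ has dimension $2$ or $1$, and we say accordingly that the structure is of the \emph{first} or of the \emph{second kind}.

\smallskip
\emph{First kind.} Here $V=E\oplus F$ with $F=\mm V$. The Lie algebra $\uu$ maps isomorphically onto the tangent space $T'\subset\Hom(E,F)$ of $X$ at $E$. Since the open orbit meets that of the standard action, $T'$ is equivalent to $T$ over $\bar k$. It is also equivalent to $T$ over $k$ in the two cases that we need. If $k$ is infinite, the two orbits share a $k$-point. If $R=0$, it follows from the normal forms in the proof of Proposition \ref{prop:nf4}.

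In these cases we choose the basis of $V$ so that $E$, $F$ and $T'=T$ are as in Section 2. In this basis $X=G\cap\PP(W)$, where $W$ is the span of $\UU\cdot e$, and
\begin{equation}\label{eq:W}
\dim W=n+4,\qquad W\cap\bigl(ke\oplus\Hom(E,F)\bigr)=ke\oplus T.
\end{equation}
The element $a_t\in\uu$ corresponding to $t\in T$ acts by $t$ on $E$ and by a nilpotent endomorphism $N_t$ on $F$. Commutativity gives
\begin{equation}\label{eq:sym}
N_t\circ t'=N_{t'}\circ t\qquad(t,t'\in T).
\end{equation}

Let $T_0\subset T$ be the span, computed over $\bar k$, of those $t$ that kill some $v\in E$ with $T(v)=F$. Evaluating \eqref{eq:sym} at such a vector $v$ gives $N_t=0$. Using \eqref{eq:sym} once more, we get
\begin{equation}\label{eq:T0}
N_t=0\ \text{ for }t\in T_0,\qquad N_t(T_0(E))=0\ \text{ for all }t\in T.
\end{equation}
The vectors $v=e_1-se_2$ show that $T_0=T$ if $R=0$, and that $T_0=\{x=0\}$ if $R=k$. For $T_K$ the relevant vectors $v$ are the units of $K$, and $T_0=\{\eta=0\}$.

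\smallskip
\emph{Second kind.} Here $V$ is a faithful cyclic $B$-module with a generator in $E$. So we may take $V=B$ and $E=\sS{1,b}$ with $b\in\mm$. Since $\dim\mm=4$, we have $n=4$ and $\UU=1+\mm$. The units are dense in $B$, so $X=X_L$ with
\begin{equation}\label{eq:L}
L=\{\omega\in\Lambda^2B^\vee:\ \omega(g,bg)=0\text{ for all }g\in B\}.
\end{equation}
By polarization, every $\omega\in L$ satisfies $\omega(bf,g)=\omega(f,bg)$.

\subsection{Structures of the first kind}\label{ss:first}

\begin{prop}\label{prop:first}
The number of classes of structures of the first kind is $1$ if $R=0$, is $2$ if $R$ is $k$ or a quadratic field extension, is $3$ if $R=k\times k$, and is $5$ if $R=k[\varepsilon]$.
\end{prop}

\begin{proof}
\emph{Step 1: the possible maps $N$.} In $\Lambda^2V$ we have $a_t(a_te)=N_t\circ t+2\,t_1\wedge t_2$. By \eqref{eq:W},
\begin{equation}\label{eq:rk1}
N_t\circ t\in T\quad\text{whenever $t\in T$ has rank one.}
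\end{equation}
Put $t\star t'=N_t\circ t'$. If $R=0$, then $N=0$ by \eqref{eq:T0}.

Let $R=k$. By \eqref{eq:T0}, $N_t=x\,f\otimes\ell_5$ for some $f\in F$, and nilpotency gives $f\in\sS{e_3,e_4}$. Thus
\begin{equation}\label{eq:prod1}
t\star t'=xx'\,f\otimes\ell_1.
\end{equation}
Applying \eqref{eq:rk1} to $(0,0\,|\,0,0\,|\,1,0)$ shows that $f\otimes\ell_1\in T$. This is automatic for $n=5$, and it means $f\in ke_3$ for $n=4$.

Let $T=T_K$. By \eqref{eq:T0}, $N_{(\xi,\eta)}=N_\eta$ depends only on $\eta$ and kills the summand $k$ of $F$. Equation \eqref{eq:sym} with $t'=(0,1)$ gives $N_\eta(v)=N_1(\eta v)$ for $v\in K$. Hence
\[
N_\eta(v)=\bigl(\tau(h\eta v),\ \psi(\eta v)\bigr)
\]
for some $h\in K$ and some $\psi\in\End_k(K)$ such that $\psi\circ\eta$ is nilpotent for every $\eta\in K$.

We claim that $\psi$ is $K$-linear. A linear space of nilpotent $2\times2$ matrices has dimension at most one, so $\psi\circ\eta=0$ for some $\eta\neq0$. If $K$ is a field, this forces $\psi=0$. If $K=k[\varepsilon]$, it forces $\psi(\varepsilon)=0$, and then $\psi(1)\in k\varepsilon$ by nilpotency. If $K=k\times k$, the map $(0,\eta)$ has rank one for both primitive idempotents $\eta$. By \eqref{eq:rk1} both maps $\psi\circ\eta$ are $K$-linear, and so is their sum $\psi$. This proves the claim. Therefore
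\begin{equation}\label{eq:prod2}
(\xi,\eta)\star(\xi',\eta')=(h\eta\eta',\,g\eta\eta'),\qquad h,g\in K,\ g\text{ nilpotent}.
\end{equation}

\emph{Step 2: realization.} In every case $T\star T\subset T$, so $W_T$ is $\uu$-stable. It contains $e$, hence $W$, and $W=W_T$ by dimension.

Conversely, each product found in Step 1 is commutative, associative and nilpotent. Since $T(E)=F$, it determines the maps $N_t$, and these are nilpotent and commute. The endomorphisms $a_t$ then form a commutative Lie algebra which preserves $W_T$ and defines a structure of the first kind on $X(T)$.

An isomorphism of triples preserves $E$ and $F=\mm V$. So two products give equivalent structures if and only if they are conjugate under the stabilizer of $T$ in $\GL(E)\times\GL(F)$.

\emph{Step 3: orbits.} Let $R=k$. The stabilizer contains $\GL(\sS{e_3,e_4})$ if $n=5$, and the scalars of this group if $n=4$. So \eqref{eq:prod1} gives the two classes $f=0$ and $f\ne0$.

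For $T_K$, we use multiplication by units on $E$, together with the automorphisms $(r,v)\mapsto(r+\tau(cv),uv)$ of $F$. They induce on $T_K$ all the maps $(\xi,\eta)\mapsto(u_1\xi+c\eta,u_2\eta)$ with $u_1,u_2\in K^*$ and $c\in K$. These act on \eqref{eq:prod2} by
\[
(h,g)\longmapsto\bigl((u_1h+cg)/u_2^2,\ g/u_2\bigr).
\]
When $K=k\times k$, we can also exchange the two factors. We are left with the following representatives:
\begin{itemize}
\item if $K$ is a field, $g=0$ and $h\in\{0,1\}$;
\item if $K=k\times k$, $g=0$ and $h\in\{0,(1,0),1\}$;
\item if $K=k[\varepsilon]$, $(h,g)\in\{(0,0),(\varepsilon,0),(1,0),(0,\varepsilon),(1,\varepsilon)\}$.
\end{itemize}
They are distinguished by the dimension of $T\star T$ and by whether $T\star T$ lies in the intrinsic subspace $T_0$.
\end{proof}

\subsection{Structures of the second kind}\label{ss:second}
Together with Proposition \ref{prop:first}, the next result proves Theorem \ref{thm:main} for $n\geq4$.

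\begin{prop}
Structures of the second kind exist only for $(n,R)=(4,k[\varepsilon])$. They form $2+q$ classes, given by $B=k[y]/(y^5)$ with $b=y^2$, and by the algebras
\[
B_\beta=k[b,y]/(y^2-\beta b^2,\ b^3,\ b^2y),\qquad\beta\in\{0\}\sqcup k^*/(k^*)^2.
\]
\end{prop}

\begin{proof}
By \eqref{eq:L}, $L$ is the dual of the exterior square of $B$ as a $k[b]$-module. If $b$ has Jordan blocks of sizes $\lambda_i$ on $B$, then
\[
\dim L=\sum_{i<j}\min(\lambda_i,\lambda_j).
\]
The only partition of $5$ for which this equals $2$ is $(3,2)$.

The submodule $\sS{1,b,b^2}$ is free over $k[b]/(b^3)$, hence a direct summand. So $B$ has a basis $1,b,b^2,y,by$ with $b^3=b^2y=0$. In the dual basis,
\[
L=\sS{1^\vee\wedge y^\vee,\ 1^\vee\wedge(by)^\vee+b^\vee\wedge y^\vee},
\]
and therefore $R=k[\varepsilon]$.

Conversely, let $(B,b)$ be any such pair. The variety $X_L$ is integral of dimension $4$ by Proposition \ref{prop:nf4}. The group $1+\mm$ preserves \eqref{eq:L}, and its stabilizer at $E$ is trivial because $b^2\notin E$. So it defines a structure on $X_L$.

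An isomorphism between two such triples is an algebra isomorphism followed by multiplication by a unit. The translates of $E$ by units that contain $1$ are the planes $\sS{1,b+cb^2}$ with $c\in k$. We must therefore classify the pairs $(B,\sS{b,b^2})$.

The element $y$ is nilpotent and $B/bB$ has dimension $2$, so $y^2\in bB=\sS{b,b^2,by}$. After adding a multiple of $b$ to $y$, we have $y^2=\alpha b+\beta b^2$. If $\alpha\ne0$, we replace $b$ by $y^2$ and get $k[y]/(y^5)$. If $\alpha=0$, we get $B_\beta$, which has embedding dimension $2$. Rescaling $y$ multiplies $\beta$ by a square. Conversely, $\beta$ is determined up to a nonzero square by the discriminant of the quadratic form spanning the kernel of $\mathrm{Sym}^2(\mm/\mm^2)\to\mm^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:charp}}
By \S\ref{ss:kinds}, only the uniqueness of the structure for $R=0$ remains to be proved.

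Suppose that there is a structure of the second kind. If $\dim B/bB\geq2$, a rank $2$ form pulled back from $B/bB$ belongs to \eqref{eq:L}, which contradicts $\Sigma=\emptyset$. Otherwise $B=k[b]$. For $\omega\in L$, the value $\omega(b^i,b^j)$ then depends only on $i+j$. It thus equals $\omega(g,g)$ or $\omega(g,bg)$ for a power $g$ of $b$. Hence $L=0$, which is again a contradiction.

So the structure is of the first kind, and $\uu F=0$ by \eqref{eq:T0}. Since $F=\uu E$, we get $\mm F=\uu\mm E\subset\uu F=0$. Thus $\UU\subset1+\Hom(E,F)$.

The space $W$ contains $ke\oplus T$ and the vectors $a_t(a_{t'}e)=t_1\wedge t_2'+t_1'\wedge t_2$. The coordinates of these vectors are the polar forms of the minors. Each of the three spaces $T$ contains $(a,b\,|\,b,c\,|\,c,d)$, and the polar forms of $ac-b^2$, $ad-bc$ and $bd-c^2$ are linearly independent in every characteristic. So these vectors span $\Lambda^2F$, and $W=W_T$. The inclusion $\UU\cdot E\subset X(T)$ now gives $\UU\subset1+T$, and equality holds by dimension. \qed

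\section{Vector group structures on threefolds and surfaces}

\subsection{Proof of Theorem \ref{thm:main} for threefolds}
By Proposition \ref{prop:nf3}, $X$ is terminal or is one of the $Y_i$.

A terminal quintic has at most three geometric singular points, all of them nodes \cite{Pr13}. By \cite[Theorem 2]{DKM}, it admits a structure exactly when there are three nodes, and the structure is then unique. Moreover, trinodal quintics correspond to $\PGL_2(k)$-orbits of \'etale subschemes of length three of $\PP^1_k$, that is, to cubic \'etale algebras. In this correspondence the nodes are indexed by the pairs of points of the subscheme \cite[\S4.1]{DKM}. So the algebra is $R$, by Proposition \ref{prop:nf3}.

It remains to treat the $Y_i$. We use the coordinates $x,y,z$ and the spaces $H$ of \S\ref{ss:three}.

\begin{lem}\label{lem:aut}
For $i=1,3$ we have $\Aut(Y_i)=\mathbb G_a^3\rtimes\Gamma_i$, acting by affine transformations of $\mathbb A^3$, where
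\begin{align*}
\Gamma_1&=\{(ax,\ by+\lambda x,\ cz)\},\\
\Gamma_3&=\{(ax,\ by+\lambda_1x,\ cz+\lambda_2x+\lambda_3y):\ b^2=ac\}.
\end{align*}
The neutral component of $\Aut(Y_2)$ is generated by the translations, the maps $y\mapsto y+\lambda x$, and the torus $(ax,by,a^3b^{-1}z)$.
\end{lem}

\begin{proof}
For $i=1,3$, the vectors $\mathrm{Pf}(\omega)\in\Lambda^4V^\vee\cong V$ with $\omega\in L$ span $F$. By Lemma \ref{lem:pf}, every automorphism preserves $F$. It therefore preserves $kw_{12}$ and the space of forms vanishing on $F$, which restricts to $\sS{1,x,y,z}$. So the automorphisms are the affine maps whose linear part preserves the net of quadratic forms in $H$.

For $Y_1$, the base scheme of this net in $\PP^2$ consists of the point $x=y=0$ and the double point $z=x^2=0$. So $\sS{x}$, $\sS{z}$ and $\sS{x,y}$ are preserved, which gives $\Gamma_1$. For $Y_3$, the only square in the net up to scalars is $x^2$, and the only base point is $x=y=0$. So the linear part is triangular. A triangular map preserves $\sS{x^2,xy,y^2-xz}$ exactly when $b^2=ac$.

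For $Y_2$, the listed maps preserve $H$ and form a connected group of dimension $6$. It is enough to show that the $\PGL(V)$-orbit of $L$ has dimension $18$. The pencils equivalent to $P$ are the tangent lines of $\mathrm G(2,V^\vee)$ not contained in it, and they form a variety of dimension $6+5=11$. The nets containing such a pencil form a $\PP^7$, whose general member is equivalent to $L$ by the proof of Proposition \ref{prop:nf3}. Finally, $L$ contains only one such pencil, namely the span of $\Sigma$. So the orbit has dimension $11+7=18$.
\end{proof}

\begin{prop}
The threefolds $Y_1$, $Y_2$ and $Y_4$ have two, two and four classes of vector group structures, respectively.
\end{prop}

\begin{proof}
For $Y_1$ and $Y_2$, we apply Lemma \ref{lem:count} to the neutral component $\mathbb B$ of the automorphism group, with
\[
D=\partial_x,\qquad\nn=\sS{\partial_y,\partial_z,x\partial_y},\qquad\cc=\sS{\partial_y,\partial_z}.
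\]
The space $M$ is a line, on which the torus acts by the character $(b/a^2)^{\pm1}$. So there are two $\mathbb B(k)$-classes. One consists of a normal subgroup of $\mathbb B$ and the other does not, so they remain distinct under the full automorphism group.

Now let $S=S(1,1,3)\subset\PP^7$ be the smooth scroll parametrized by $1,x,x^2,x^3,y,xy,z,xz$. The threefold $Y_4$ is its projection from the point $p$ whose coordinates $xy$ and $z$ equal $1$ and whose other coordinates vanish. This point is a tensor of rank $2$ in the span $\PP(k^2\otimes k^2)$ of the quadric $S(1,1)$, so $p\notin S$. Hence $S$ is the normalization of $Y_4$, and $\Aut(Y_4)$ is the stabilizer of $p$ in $\Aut(S)$.

The group $\Aut(S)$ is an extension of $\PGL_2$ by the group of fiberwise maps
\[
(y,z)\longmapsto C(y,z)+(f_0(x),f_1(x)),\qquad C\in\GL_2,\quad\deg f_j\leq2.
\]
Those with $C=\mathrm{Id}$ act trivially on $\PP(k^2\otimes k^2)$. Since $p$ has rank $2$, every element of $\PGL_2(k)$ lifts to $\Aut(Y_4)$, uniquely up to fiberwise maps with $C$ scalar.

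A structure acts nontrivially on the base $\PP^1$, so it has a unique fixed point there, which is rational. It therefore suffices to classify the structures contained in the stabilizer $\mathbb B$ of $x=\infty$, up to $\mathbb B(k)$-conjugacy. By the description above, $\mathbb B$ satisfies the assumptions of Lemma \ref{lem:count}, with torus $(ax,by,abz)$ and
\[
D=\partial_x-y\partial_z,\qquad\nn=\{f_0\partial_y+f_1\partial_z:\ \deg f_j\leq2\}.
\]
We have $[D,f_0\partial_y+f_1\partial_z]=f_0'\partial_y+(f_1'+f_0)\partial_z$. Hence
\[
\cc=\sS{\partial_z,\ \partial_y-x\partial_z}\subset[D,\nn],
\]
and $\nn/[D,\nn]$ has the basis $x\partial_y,\ x^2\partial_y$. Up to inversion, the characters of the torus on $M$ are $b/a^2$ and $b/a^3$. They form a basis of the character lattice, so there are four orbits over $k$.
\end{proof}

\begin{prop}\label{prop:Y3}
The classes of vector group structures on $Y_3$ consist of a family indexed by $\PP^1(k)$ and of $3+q$ further classes.
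\end{prop}

\begin{proof}
By Lemma \ref{lem:aut}, a structure $\UU$ acts on $\mathbb A^3$ by affine maps. It acts transitively, because orbits of unipotent groups on affine varieties are closed. So $\uu$ consists of vector fields $v\mapsto t+t\star v$, with $t\in k^3$, for some bilinear product $\star$ on $k^3$.

These fields commute exactly when $\star$ is commutative and associative. They lie in the Lie algebra of the unipotent radical of $\Aut(Y_3)$ exactly when the multiplication operators are strictly triangular. Since $\Aut(Y_3)=\Gamma_3\cdot\UU$, the classes of structures are the $\Gamma_3(k)$-orbits of such products.

Let $\xi,\eta,\zeta$ be the basis dual to $x,y,z$. The products in question are given by $\zeta\star k^3=0$ and
\[
\xi\star\xi=\alpha\eta+\beta\zeta,\qquad\xi\star\eta=\gamma\zeta,\qquad\eta\star\eta=\delta\zeta,\qquad\alpha\delta=0,
\]
the last equation being associativity. The permitted changes of basis are
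\[
\xi'=a\xi+\lambda_1\eta+\lambda_2\zeta,\qquad\eta'=b\eta+\lambda_3\zeta,\qquad\zeta'=(b^2/a)\,\zeta.
\]
They give $\delta'=a\delta$, so the vanishing of $\delta$ is an invariant.

Let $\delta=0$. Then $(\alpha',\gamma')=(a^2/b)(\alpha,\gamma)$. If $(\alpha,\gamma)\neq(0,0)$, we can make $\beta'=0$ by choosing $\lambda_3$ or $\lambda_1$. So $[\alpha:\gamma]\in\PP^1(k)$ is a complete invariant. If $\alpha=\gamma=0$, then $\beta'=a^3\beta/b^2$, and we get the two classes $\beta=0$ and $\beta=1$.

Let $\delta\neq0$. Then $\alpha=0$, and we can arrange $\gamma=0$ and $\delta=1$. A change of basis preserves this normalization exactly when $a=1$ and $\lambda_1=0$, and it then gives $\beta'=\beta/b^2$. This yields $1+q$ classes.
\end{proof}

\begin{example}
The one-parameter family of Proposition \ref{prop:Y3} is given by the Lie algebras
\[
\sS{\partial_x+\alpha x\partial_y+\gamma y\partial_z,\ \ \partial_y+\gamma x\partial_z,\ \ \partial_z},\qquad[\alpha:\gamma]\in\PP^1(k).
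\]
For $\alpha\gamma\neq0$ they all define the same class on $\PP^3$. They become inequivalent on $Y_3$ because of the relation $b^2=ac$ in $\Gamma_3$.
\end{example}

\subsection{Proof of Theorem \ref{thm:main} for surfaces}
A normal quintic del Pezzo surface which is not a cone has Du Val singularities \cite{HW81}. For such surfaces the assertion is proved in \cite{DL10} and \cite[\S4.2]{DKM}. The following result thus completes the proof of Theorem \ref{thm:main}.

\begin{prop}
Up to isomorphism, there is exactly one non-normal quintic del Pezzo surface which is not a cone and admits a vector group structure. It is parametrized by $H=\sS{1,x,x^2,x^3,y-x^4,xy}$, and it has two classes of structures.
\end{prop}

\begin{proof}
By Reid's classification \cite[1.1, 1.3 and 1.5]{Re94}, the non-normal quintic del Pezzo surfaces over $\bar k$ other than cones are the projections of a smooth scroll $S\subset\PP^6$ from a point $p\in\sS C\setminus C$, where $C$ is a conic as follows. Either $S=S(2,3)$ and $C$ is the negative section, or $S=S(1,4)$ and $C$ is the union of the negative section and a fiber. In both cases $S$ is the normalization and $C$ is the conductor. So the automorphism group of $X_{\bar k}$ is the stabilizer of $p$ in $\Aut(S)$.

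In the first case, a connected unipotent group of automorphisms fixes the two points of $C$ whose tangent lines pass through $p$. It then acts trivially on $C$, hence on the base of the ruling, and it has no dense orbit.

In the second case, both components of $C$ and their common point are defined over $k$. So the normalization of $X$ is the split scroll parametrized by $1,x,\dots,x^4,y,xy$, and we may assume that the fiber in $C$ is $x=\infty$. Then $p$ is a linear form on these functions which vanishes on $1,x,x^2,x^3$, but neither on $x^4$ nor on $y$. By translating $x$ and rescaling $y$ we make its kernel equal to $H$.

The automorphisms of $S$ that preserve the fiber are the maps $(ax+b,\ cy+f(x))$ with $\deg f\leq3$. Such a map preserves $H$ exactly when $c=a^4$ and the coefficient of $x^3$ in $f$ is $-a^3b$. So Lemma \ref{lem:count} applies to $\mathbb B=\Aut(X)$, with torus $(ax,a^4y)$ and
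\[
D=\partial_x-x^3\partial_y,\qquad\nn=\sS{\partial_y,x\partial_y,x^2\partial_y},\qquad\cc=k\partial_y.
\]
The space $M$ is a line with character $a^{\pm1}$. Hence there are two classes.
\end{proof}

\section{Vector group structures on cones}

We first recall the correspondence of Hassett and Tschinkel \cite{HT99,AZ22}. Let $X\subset\PP(W)$ be a quintic del Pezzo variety with a vector group structure, and let $A\subset\End(W)$ be its local algebra. A vector lying over a $k$-point of the open orbit generates the faithful $A$-module $W$. It therefore identifies $W$ with $A$, and $X$ with the closure of $\exp(\uu)$ in $\PP(A)$.

Conversely, let $A$ be a finite local algebra generated by a subspace $\uu$ of its maximal ideal. Then $\exp(\uu)$ defines a structure on its closure in $\PP(A)$. By Lemma \ref{lem:pol}, two structures on $X$ are equivalent exactly when their pairs $(A,\uu)$ are isomorphic.

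The argument below adapts the reduction used for degenerate hypersurfaces in \cite{AZ22}, and Beldiev's proof of non-uniqueness for them \cite{Be23}.

\begin{proof}[Proof of Theorem \ref{thm:cones}]
Let $(A,\uu)$ be a structure on $X$. The vertex $\PP(J)$ is stable under the group, so $J$ is an $m$-dimensional ideal of $A$. Let $\uu_0$ be the image of $\uu$ in $A_0=A/J$. Then $X_0$ is the closure of $\exp(\uu_0)$ in $\PP(A_0)$. In particular $\dim\uu_0=n-m$, so $J\subset\uu$ and $\uu$ is the preimage of $\uu_0$.

If $X_0$ were a curve, then $A_0$ would be $k[s]/(s^5)$ and $X_0$ would be a rational normal quartic, whereas it has degree $5$. So $\dim X_0\geq2$, and $(A_0,\uu_0)$ is a structure on the quintic del Pezzo variety $X_0$.

Conversely, let $(A_0,\uu_0)$ be a structure on $X_0$, where $\dim X_0\geq2$. Let $A\to A_0$ be a surjection of finite local algebras with $m$-dimensional kernel $J$. The preimage $\uu$ of $\uu_0$ generates $A$. Since $\exp(J)=1+J$, the set $\exp(\uu)$ is the full preimage of $\exp(\uu_0)$. Its closure is thus the cone over $X_0$ with vertex $\PP(J)$, which is isomorphic to $X$. The two constructions are inverse to each other, and this gives the bijection.

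Write $A_0=Q/I$, where $Q=k[[s_1,\dots,s_d]]$ and $d$ is the embedding dimension of $A_0$. The $Q$-module $I$ has infinite length, so it contains an ideal $I'$ with $\dim I/I'=m$. The algebra $A=Q/I'$ gives a structure on $X$, and it has embedding dimension $d$.

On the other hand, let $A'$ be any local algebra of length $m+1$ with residue field $k$. The fiber product $A=A_0\times_kA'$ gives a structure on $X$, and it has embedding dimension greater than $d$. So there are at least two classes. In this second construction, $A'\cong k\oplus J$ is recovered from the structure. For $m\geq6$ there are infinitely many pairwise non-isomorphic algebras $A'$ \cite[\S3]{HT99}, and hence infinitely many classes.
\end{proof}

\end{document}
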